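\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem*{conj}{Conjecture}
\newtheorem*{hyp}{Hypothesis H}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ii}{\mathrm{i}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\rec}{rec}
\DeclareMathOperator{\tw}{tw}
\DeclareMathOperator{\ord}{ord}

\title{A Short Proof of Solomon's Explicit Reciprocity Law\\ for Rubin--Stark Elements}
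\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $K$ be an abelian CM extension of a totally real field $k$. Solomon conjectured that a $p$-adic map built from the odd $L$-values of $K/k$ at $s=1$ is integral and computes the Hilbert symbols of the Rubin--Stark element of $K^+/k$. His main theorem establishes this for $K$ abelian over $\Q$, under a hypothesis on ramification. We give a short proof using one Dirichlet series and basic local class field theory. The reciprocity law of Artin--Hasse and Coleman, which the original argument quotes, is proved along the way. A further argument removes the hypothesis. We also shorten the proof of Solomon's formula for the image of the map when $p\nmid[K:k]$.
\end{abstract}

\section{Introduction}

Fix an odd prime $p$, a totally real number field $k$ of degree $d$, and a CM field $K$ that is abelian over $k$ with group $G$. Let $S$ be a finite set of places of $k$ containing the infinite places, those above $p$ and those ramified in $K$. With $\sigma_\fq\in G$ the Frobenius element at $\fq$, the equivariant $L$-function is the meromorphic continuation of
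\[
\Theta(s)=\prod_{\fq\notin S}\bigl(1-N\fq^{-s}\sigma_\fq^{-1}\bigr)^{-1}.
\]
Its odd part at $s=1$ defines a map $\fs$ on the $d$th exterior power of the semilocal principal units of $K$. Its even part at $s=0$ should define a Rubin--Stark element $\eta$. In \cite{So}, Solomon conjectured that $\fs$ is integral and that, when $\mu_{p^{n+1}}\subset K$, it reduces modulo $p^{n+1}$ to the Hilbert pairing with $\eta$. He proved this for absolutely abelian $K$ under a hypothesis recalled in Section~4, which is empty if $k=\Q$.

His proof starts from Coleman's explicit reciprocity law for a cyclotomic field. It descends to subfields by studying how the conjectures vary with $K$, $S$ and $n$. It then passes from $\Q$ to $k$ by combining the results for a family of subfields of $K$ indexed by rational characters.

We make two simplifications. First, the required reciprocity law follows directly from comparing the Steinberg relations for $\zeta$ and $\zeta v^{Q}$, where $\zeta$ is a root of unity, $v$ is a principal unit and $Q$ is a large power of $p$. Secondly, $\Theta$ is, up to some Euler factors, the determinant of a single Dirichlet series with periodic coefficients. The two sides of the congruence are then determinants of finite sums which match term by term. No descent theory, family of subfields or norm relation for cyclotomic units is needed.

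Sections~2 and~3 give the definitions and conjectures. Section~4 states the results and describes earlier work. Section~5 treats the case $p\nmid|G|$ and is not used afterwards. \emph{The whole proof of Solomon's theorem on absolutely abelian fields is in Sections~6 and~7.} Section~8 is needed only to remove his hypothesis.

Number fields lie in $\bar\Q\subset\mathbb{C}$, and $\xi_m=\exp(2\pi\ii/m)$. We write $c$ for complex conjugation, $e^\pm=(1\pm c)/2$, and $x\mapsto x^*$ for the involution of a group ring that inverts group elements. For a number field $F$ we put $F_p=F\otimes\Q_p$, with trace $\Tr_F:F_p\to\Q_p$, principal units $U^1(F_p)$ and logarithm $\log:U^1(F_p)\to F_p$. If $F\supset k$, then $U_S(F)$ is the group of elements that are units outside the places above $S$. The space $\Q U_S(F)=\Q\otimes U_S(F)$ is written additively.

\section{The Principal Objects}

Choose $\tau_1,\dots,\tau_d\in\Gal(\bar\Q/\Q)$ inducing the $d$ embeddings of $k$, and an embedding $j:\bar\Q\to\bar\Q_p$. Each $j\tau_i$ extends $\Q_p$-linearly to $K_p$.

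\subsection{The Map $\fs$}

Put $a^-=(\ii/\pi)^d(e^-\Theta)(1)$. For $u_1,\dots,u_d\in U^1(K_p)$ set
\[
\fs(u_1\wedge\dots\wedge u_d)=j(a^{-})^*\,\det\Bigl(\sum_{g\in G}j\tau_i(g\log u_l)\,g^{-1}\Bigr)_{i,l}.
\]
The coefficients of $a^-$ are algebraic, and $\fs$ maps $\bigwedge^d_{\Z_pG}U^1(K_p)$ to $e^-\Q_pG$ \cite[Props.~3.1 and 3.4]{So0}. For absolutely abelian $K$, both facts will be visible from our formulae. The map factors through the minus part of its domain. Its image is denoted by $\fS$.

\subsection{The Rubin--Stark Element}

Let $\bar G=\Gal(K^+/k)$ and identify the ring $\R\bar G$ with $e^+\R G$. Homomorphisms $\phi_1,\dots,\phi_d:U_S(K^+)\to\R$ define a $\Q\bar G$-linear map on $\bigwedge^d_{\Q\bar G}\Q U_S(K^+)$ by
\[
\Delta_\phi(\alpha_1\wedge\dots\wedge\alpha_d)
=\det\Bigl(\sum_{h\in\bar G}\phi_l(h\alpha_i)h^{-1}\Bigr)_{i,l}
=2^{-d}\det\Bigl(\sum_{g\in G}\phi_l(g\alpha_i)g^{-1}\Bigr)_{i,l}.
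\]
The choice $\phi_l=\log|\tau_l(\cdot)|$ gives the regulator $R$. Let $\Theta^{(d)}=\lim_{s\to0}s^{-d}e^+\Theta(s)$, and let $e_S\in\Q\bar G$ be the sum of the idempotents of those characters of $\bar G$ that do not vanish on $\Theta^{(d)}$. The \emph{Rubin--Stark element} is the element $\eta$, unique if it exists \cite{Ru}, with
\[
R(\eta)=\Theta^{(d)}\qquad\text{and}\qquad e_S\eta=\eta .
\]
We call it \emph{$p$-integral} if $\Delta_\phi(\eta)\in\Z_{(p)}\bar G$ whenever all the $\phi_l$ are $\Z$-valued. This means that it lies in the $\Z_{(p)}$-span of Rubin's lattice.

\subsection{Hilbert Symbols and the Pairing $H$}

For a finite extension $L$ of $\Q_p$, let $\rec:L^\times\to\Gal(L^{\rm ab}/L)$ be the reciprocity map. If $\mu_m\subset L$, the Hilbert symbol is $(\alpha,v)_{L,m}=(v^{1/m})^{\rec(\alpha)-1}$. It is bimultiplicative. We use these standard facts \cite[Ch.~IV--V]{Ne}.
\begin{itemize}
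\item[(L1)] If $\alpha$ is a norm from a finite abelian extension $L'/L$, then $\rec(\alpha)$ fixes $L'$.
\item[(L2)] If $z$ is a unit, then $\rec(z)$ fixes the roots of unity of order prime to $p$, and raises those of $p$-power order to the power $N_{L/\Q_p}(z)^{-1}$.
\item[(L3)] If $L'/L$ is finite and $\alpha\in L^\times$, then $(\alpha,v)_{L',m}=(\alpha,N_{L'/L}v)_{L,m}$.
\end{itemize}
For a number field $F\supset\mu_{p^{n+1}}$, define $[\alpha,v]_F\in\Z/p^{n+1}$ by
\[
\xi_{p^{n+1}}^{[\alpha,v]_F}=\prod_{\mathfrak P\mid p}(\alpha,v_{\mathfrak P})_{F_{\mathfrak P},p^{n+1}}
\qquad(\alpha\in F^\times,\ v\in U^1(F_p)),
\]
and extend $\Z_{(p)}$-linearly in $\alpha$. The sign $\equiv$ will always mean congruence modulo $p^{n+1}$.

Let $\kappa$ be the cyclotomic character modulo $p^{n+1}$. On the group ring over $\Z/p^{n+1}$ of any abelian Galois group on which $\kappa$ is defined, let $\tw$ be the automorphism $g\mapsto\kappa(g)^{-1}g$. If $\mu_{p^{n+1}}\subset K$ and $\eta$ is $p$-integral, Solomon's pairing is
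\[
H(\eta,u_1\wedge\dots\wedge u_d)=\tw\bigl(2^d\Delta_\phi(\eta)^*\bigr),
\]
where $\phi_l:U_S(K^+)\to\Z$ lifts $[\,\cdot\,,u_l]_K$. Lifts exist because the only roots of unity in a real field are $\pm1$. By multilinearity and $p$-integrality, their choice does not matter.

\section{The Conjectures}

\begin{conj}[Integrality, IC]
$\fS\subset e^-\Z_pG$.
\end{conj}

\begin{conj}[Congruence, CC]
Suppose $\mu_{p^{n+1}}\subset K$ with $n\geq0$. Then the IC holds, $\eta$ exists and is $p$-integral, and for all $\theta\in\bigwedge^d_{\Z_pG}U^1(K_p)$,
\[
\fs(\theta)\equiv\kappa(\tau_1\cdots\tau_d)\,H(\eta,\theta).
\]
\end{conj}

\section{Results and Earlier Work}

\subsection{Absolutely Abelian Fields}

Let $B$ be the set of rational primes that ramify in $k$ and have a prime factor in $k$ outside $S$. Theorems~3 and~5 of \cite{So}, with their proofs, give both conjectures for absolutely abelian $K$ subject to the following condition.

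\begin{hyp}
For each $q\in B$, the ramification index of $q$ in $k$ is prime to $p$.
\end{hyp}

We prove this result and then drop the condition.

\begin{thm}\label{main}
Let $K$ be abelian over $\Q$. Then the IC holds, and $\eta$ exists and is $p$-integral. If $\mu_{p^{n+1}}\subset K$, the CC holds.
\end{thm}

Without Hypothesis~H, the two integrality statements were already known through the equivariant Tamagawa number conjecture. The one for $\fS$ is due to Jones, using work of Burns and Flach (see \cite[Thm.~4]{So}), and the one for $\eta$ is due to Burns \cite{Bu}. We use neither. We know of no earlier proof of the congruence without Hypothesis~H.

Lemma~\ref{local} below is due, in the cases we need, to Artin and Hasse \cite{AH} and Coleman \cite{Co}. The ideas of perturbing the Steinberg relation and of using roots of unity of high order occur in the work of Iwasawa \cite{Iw} and Wiles \cite{Wi}; see the survey \cite[\S3]{BL}. Those proofs of more general laws need estimates along a tower of fields, whereas here one first-order expansion in a fixed field suffices. Base change by determinants comes from Popescu \cite{Po} and was developed by Cooper and Solomon (see \cite[\S4.5]{So}). Proposition~\ref{formulae} gives their formulae in a more convenient form. The tameness argument in Lemma~\ref{lift} is Solomon's. Lemma~\ref{decomp} is a variant of Kubert's theorem that the universal distribution is free \cite{Ku}.

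\subsection{Extensions of Degree Prime to $p$}

Here $K$ need not be abelian over $\Q$. The following is Theorem~6 of \cite{So}.

\begin{thm}\label{tame}
Suppose $p\nmid|G|$. Let $\chi$ be an odd character of $G$, regarded also as a primitive ray class character of conductor $\ff$ and, via $j$, as $p$-adic. Let $\ell$ be the length of $U^1(K_p)_{\rm tor}\otimes_{\Z_pG}\Z_p[\chi]$ over $\Z_p[\chi]$. Then
\[
\chi(\fS)=p^{\ell}\prod_{\fq\in S,\ \fq\nmid p\ff\infty}\bigl(1-\chi(\fq)N\fq^{-1}\bigr)\,L(0,\chi^{-1})\,\Z_p[\chi].
\]
\end{thm}

Solomon deduces the IC in this case from the theorem of Deligne--Ribet and Cassou-Nogu\`es. We keep his use of indices and of the functional equation. In place of normal integral bases and Fr\"ohlich's theorem on norm resolvents \cite[Thm.~23]{Fr}, we apply Stickelberger's classical theorem, which underlies the latter, directly to powers of a uniformiser.

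\subsection{Later Developments}

Roblot and Solomon \cite{RS} verified the CC numerically for many fields that are not absolutely abelian. Burns, Kurihara and Sano \cite{BKS} placed it in a conjectural family of congruences between Stark elements of different weights. See \cite{BBS} and \cite{At} for further work on that family.

\section{The Case $p\nmid|G|$}

\begin{proof}[Proof of Theorem~\ref{tame}]
We suppress $j$ and normalise the valuation by $\ord p=1$. Since $L(0,\chi^{-1})\in\Q(\chi)$ by Siegel--Klingen, both sides are fractional ideals of $\Z_p[\chi]$. It is enough to compare their valuations.

Let $\cO\supset\Z_p[\chi]$ be the integers of a finite unramified extension of $\Q_p$ whose residue field $\mathbb F$ contains those of the primes of $K$ above $p$. With $e_\chi$ the idempotent of $\chi$, the functor $Y\mapsto Y^\chi=e_\chi(\cO\otimes Y)$ is exact on $\Z_pG$-modules. For a $G$-stable lattice $Y\subset K_p$, the $\cO$-module $Y^\chi$ has a basis $y_1,\dots,y_d$. Extend the $\tau_i$ $\cO$-linearly and put $r(Y)=\ord\det(\tau_iy_l)$. Since $\sum_g\tau_i(gy)\chi(g)^{-1}=|G|\tau_i(e_\chi y)$, we have
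\begin{equation}\label{t1}
\ord\chi(\fS)=\ord\chi^{-1}(a^-)+r(\log U^1(K_p)).
\end{equation}

Let $\fM$ be the radical of $\cO_K\otimes\Z_p$, so that $U^1(K_p)=1+\fM$. For large $t$, the logarithm maps $1+\fM^t$ isomorphically onto $\fM^t$. The modules $(1+\fM)/(1+\fM^t)$ and $\fM/\fM^t$ have the same composition factors, and the kernel of $\log$ is $U^1(K_p)_{\rm tor}$. Hence
\begin{equation}\label{t2}
r(\log U^1(K_p))=\ell+r(\fM).
\end{equation}

The ring $\cO\otimes\cO_k$ is a product of discrete valuation rings $A_\iota$, indexed by the ring homomorphisms $\iota:\cO_k\to\mathbb F$. Fix $\iota$, let $\fp$ be its kernel, and let $T\subset G$ be the inertia group at $\fp$, of order $m=m_\iota$. The factors of $\cO\otimes\cO_K$ over $A_\iota$ are permuted transitively by $G$, with stabiliser $T$. Each is totally and tamely ramified over $A_\iota$. Choose one and write it as $A_\iota[\varpi]$, where $\varpi^m$ is a uniformiser of $A_\iota$. Its maximal ideal has the $A_\iota$-basis $\varpi,\dots,\varpi^m$, and $T$ acts through $\chi$ on exactly one of these elements, say $\varpi^{b_\iota}$. The $\iota$-component of $\fM^\chi$ is therefore generated by $e_\chi\varpi^{b_\iota}$, which has normalised valuation $b_\iota$ in every factor over $A_\iota$.

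Let $z$ be the sum of these generators. Multiplying $z$ by a $\Z$-basis of $\cO_k$ gives a basis of $\fM^\chi$. If $e(\fp)$ is the absolute ramification index of $\fp$, then exactly $e(\fp)$ of the $\tau_i$ induce $\iota$, and for each of them $\ord\tau_iz=b_\iota/(m_\iota e(\fp))$. With $d_k$ the discriminant of $k$, this gives
\begin{equation}\label{t3}
r(\fM)=\ord\sqrt{d_k}+\sum_\iota b_\iota/m_\iota .
\end{equation}

The functional equation \cite[Ch.~I, \S5]{Fr} gives
\begin{equation}\label{t4}
\sqrt{d_k}\,\chi^{-1}(a^-)=\pm L(0,\chi^{-1})\prod_{\fq\in S,\ \fq\nmid\ff\infty}\bigl(1-\chi(\fq)N\fq^{-1}\bigr)\prod_{\fq\mid\ff}g_\fq^{-1}.
\end{equation}
Here the local Gauss sum $g_\fq$ is a $p$-adic unit if $\fq\nmid p$. For $\fp\mid p$ it is a root of unity times $\sum_u\chi(\rec u)\psi(u)$, where $u$ runs over $(\cO_k/\fp)^\times$ and $\psi$ is a non-trivial additive character. It remains to show that, for each $\fp\mid p$, the terms of (\ref{t3}) with $\ker\iota=\fp$ cancel the valuation of the factor at $\fp$ in (\ref{t4}).

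If $\fp\nmid\ff$, then each $b_\iota=m_\iota$. These terms sum to $\ord N\fp$, as required. If $\fp\mid\ff$, let $\omega_\iota$ be the Teichm\"uller lift of $\iota$. The tame reciprocity formula (cf.\ \cite[Ch.~V, \S3]{Ne}) reads $\varpi^{\rec(u)-1}=\omega_\iota(u)^{-(N\fp-1)/m}$. Hence
\[
\chi\circ\rec=\omega_\iota^{-a_\iota}\ \text{ on }(\cO_k/\fp)^\times,\qquad 0<a_\iota=(N\fp-1)b_\iota/m_\iota<N\fp-1 .
\]
Stickelberger's theorem \cite[Prop.~6.13, Lemma~6.14]{Wa} says that the Gauss sum of a character with these exponents has valuation $\sum_{\ker\iota=\fp}a_\iota/(N\fp-1)$. This is the required cancellation, and (\ref{t1})--(\ref{t4}) give the theorem.
\end{proof}

\section{The Case of a Cyclotomic Field}

For a root of unity $\zeta$, let $\zeta_{(p)}$ denote its component of $p$-power order.

\begin{lemma}\label{local}
Let $L/\Q_p$ be finite, with exactly $M>1$ roots of unity of $p$-power order. Let $\zeta\in L$ be a root of unity of order divisible by $M$, let $v$ be a principal unit of $L$, and put
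\[
t=\Tr_{L/\Q_p}\Bigl(\frac{\zeta}{1-\zeta}\log v\Bigr).
\]
Then $t\in M\Z_p$ and $(1-\zeta,v)_{L,M}=\zeta_{(p)}^{-t/M}$.
\end{lemma}

\begin{proof}
Let $Q$ be a large power of $p$. As $Q\to0$ in $L$,
\[
z:=\frac{1-\zeta v^Q}{1-\zeta}=1-Q\frac{\zeta}{1-\zeta}\log v+O(Q^2),
\qquad N_{L/\Q_p}(z)^{-1}=1+Qt+O(Q^2).
\]
Choose $\rho,\nu\in L^{\rm ab}$ with $\rho^{MQ}=\zeta$ and $\nu^M=v$. Neither $\zeta$ nor $\zeta v^Q$ is a $p$th power in $L$. As $p$ is odd, $X^{MQ}-\zeta$ and $X^{MQ}-\zeta v^Q$ are therefore irreducible. So $1-\zeta$ is the norm of $1-\rho$ from $L(\rho)$, and $1-\zeta v^Q$ is the norm of $1-\rho\nu$ from $L(\rho\nu)$. By (L1),
\[
\rec(1-\zeta)\ \text{ fixes }\rho,\qquad \rec(z)\rec(1-\zeta)\ \text{ fixes }\rho\nu .
\]
For large $Q$, the unit $z$ is an $M$th power in $L$, so $\rec(z)$ fixes $\nu$. Together with (L2), these facts give
\[
(1-\zeta,v)_{L,M}=\nu^{\rec(1-\zeta)-1}=\rho^{1-\rec(z)}=\rho_{(p)}^{-Qt+O(Q^2)} .
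\]
The order of $\rho_{(p)}$ is $M^2Q$, so the error term has no effect for large $Q$. The left side lies in $\mu_M$, which forces $t\in M\Z_p$. Finally $\rho_{(p)}^{MQ}=\zeta_{(p)}$.
\end{proof}

Now let $f$ be a positive multiple of $p$, and put $\xi=\xi_f$ and $F=\Q(\xi)$. For $a\in\Z/f$ prime to $p$, define
\[
\eps_a=-\tfrac12\otimes(1-\xi^a)(1-\xi^{-a}),\qquad
\beta_a=\frac1{2f}\Bigl(\frac{\xi^a}{1-\xi^a}-\frac{\xi^{-a}}{1-\xi^{-a}}\Bigr)=\frac{\ii}{2f}\cot\frac{\pi a}{f}.
\]

\begin{cor}\label{cyc}
For $v\in U^1(F_p)$ we have $\Tr_F(\beta_a\log v)\in\Z_p$. If $p^{n+1}\mid f$, then
\[
[\eps_a,v]_F\equiv a\Tr_F(\beta_a\log v).
\]
\end{cor}

\begin{proof}
Apply Lemma~\ref{local} to $\zeta=\xi^a$ in each completion of $F$ above $p$. Here $M$ is the $p$-part of $f$ and $\zeta_{(p)}=\xi_M^{aM/f}$. Thus $f^{-1}\Tr_F(\xi^a(1-\xi^a)^{-1}\log v)$ lies in $\Z_p$. Raising the symbols to the power $M/p^{n+1}$ shows that $-a$ times this number is congruent to $[1-\xi^a,v]_F$. Combine the statements for $a$ and $-a$.
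\end{proof}

The same numbers describe the partial zeta functions $\zeta(s;a)=\sum_{m>0,\ m\in a+f\Z}m^{-s}$. Lerch's formula for the Hurwitz zeta function and the partial fraction expansion of the cotangent give the classical identities
\begin{equation}\label{classical}
\zeta(s;a)+\zeta(s;-a)=s\log|\eps_a|+O(s^2),\qquad
\frac{\ii}{2\pi}\bigl(\zeta(s;a)-\zeta(s;-a)\bigr)\Big|_{s=1}=\beta_a,
\end{equation}
where $\log|\eps_a|=-\log|1-\xi^a|$.

\section{The Case of Absolutely Abelian $K$}

From now on $K/\Q$ is abelian with group $\Gamma$, and $\gamma_i=\tau_i|_K$. Let $\Sigma$ be the set of rational primes all of whose factors in $k$ lie in $S$. It contains $p$. Take $f$ to be the least common multiple of the conductor of $K$ and the primes of $\Sigma$, so that $K\subset F=\Q(\xi)$.

For a prime $q\notin\Sigma$, let $T_q\subset\Gamma$ be its inertia group, $e_q=|T_q|^{-1}\sum_{\gamma\in T_q}\gamma$, and $\sigma_q\in\Gamma$ a Frobenius element. Some prime of $k$ above $q$ is unramified in $K$, so $T_q\cap G=1$. Hence $|T_q|$ is the ramification index of $q$ in $k$, and $B$ is the set of prime factors of $f$ outside $\Sigma$.

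\subsection{A Dirichlet Series}

Define
\[
Z(s)=\prod_{q\notin\Sigma}(1-q^{-s}e_q\sigma_q)^{-1}=\sum_{a\geq1}w(a)a^{-s},\qquad w(a)\in\Q\Gamma .
\]
A character of $\Gamma$ sends $w(a)$ to the value at $a$ of the associated primitive Dirichlet character if $a$ is prime to $\Sigma$, and to $0$ otherwise. So $w$ is a multiplicative function on $\Z/f$. For $b$ prime to $f$, $w(b)$ is the restriction to $K$ of $\xi\mapsto\xi^b$. In particular $w(-1)=c$, and (\ref{classical}) gives
\begin{equation}\label{Z}
e^+Z(s)=\frac s2\sum_a\log|\eps_a|\,w(a)+O(s^2),\qquad
\frac{\ii}{\pi}(e^-Z)(1)=\sum_a\beta_a\,w(a).
\end{equation}
Here $a$ runs over the classes modulo $f$ prime to $p$.

Write $w(a)=\sum_\gamma w_\gamma(a)\gamma$, and put $\eps=\sum_aw_1(a)\eps_a$ and $\beta=\sum_aw_1(a)\beta_a$. The automorphism $\xi\mapsto\xi^b$ sends $\eps_a,\beta_a$ to $\eps_{ab},\beta_{ab}$. If it restricts to $\gamma\in\Gamma$, then $w_\gamma(ab)=w_1(a)$, so it sends $\eps,\beta$ to $\sum_aw_\gamma(a)\eps_a$ and $\sum_aw_\gamma(a)\beta_a$. Consequently $\eps\in\Q U_S(K^+)$, $\beta\in K$, and
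\begin{equation}\label{conj}
\sum_{\gamma\in\Gamma}\gamma(\eps)\otimes\gamma=\sum_a\eps_a\otimes w(a),\qquad
\sum_{\gamma\in\Gamma}\gamma(\beta)\,\gamma=\sum_a\beta_a\,w(a).
\end{equation}

\subsection{Determinants}

Over any coefficient ring, $\gamma_1^{-1},\dots,\gamma_d^{-1}$ is a basis of the group ring of $\Gamma$ over that of $G$. Let $D(x_1,\dots,x_d)$ be the determinant of $d$ elements in this basis, and let $\cN(z)$ be the determinant of multiplication by $z$. Thus $D(zx_1,\dots,zx_d)=\cN(z)D(x_1,\dots,x_d)$.

For $q\notin\Sigma$, writing $\deg\fq$ for the residue degree over $\Q$ of a prime $\fq$ of $k$, we have
\begin{equation}\label{euler}
\cN(1-Xe_q\sigma_q)=\prod_{\fq\mid q}(1-X^{\deg\fq}\sigma_\fq).
\end{equation}
Indeed, only the summand $e_q\Q\Gamma=\Q[\Gamma/T_q]$ contributes. It is free over $\Q G$, with one summand of rank one for each element of $\Gamma/GT_q$. The element $\sigma_q$ permutes these summands in cycles, one of length $\deg\fq$ for each $\fq\mid q$, and $\sigma_q^{\deg\fq}\in\sigma_\fq T_q$. This proves (\ref{euler}), and hence
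\begin{equation}\label{theta}
\Theta(s)^*=P(s)\,\cN(Z(s)),\qquad P(s)=\prod_{\fq}(1-N\fq^{-s}\sigma_\fq),
\end{equation}
where $\fq$ runs over the finite places of $S$ not above $\Sigma$. These are prime to $p$, so $P(0),P(1)\in\Z_{(p)}G$.

\begin{prop}\label{formulae}
The Rubin--Stark element is $\eta=P(0)^*(\gamma_1^{-1}\eps\wedge\dots\wedge\gamma_d^{-1}\eps)$. For all $\phi_l:U_S(K^+)\to\R$ and $u_l\in U^1(K_p)$,
\begin{align}
2^d\Delta_\phi(\eta)^*&=P(0)\,D(x_1,\dots,x_d),& x_l&=\sum_{\gamma\in\Gamma}\phi_l(\gamma\eps)\,\gamma,\label{x}\\
\fs(u_1\wedge\dots\wedge u_d)&=P(1)\,D(y_1,\dots,y_d),& y_l&=\sum_{\gamma\in\Gamma}\Tr_K(\gamma(\beta)\log u_l)\,\gamma.\label{y}
\end{align}
\end{prop}

\begin{proof}
Define $\eta$ by the stated formula. The $i$th coordinate of $x_l$ is $\sum_{g\in G}\phi_l(g\gamma_i^{-1}\eps)g$, which proves (\ref{x}). For $\phi_l=\log|\gamma_l(\cdot)|$, equations (\ref{Z}) and (\ref{conj}) give $x_l=2e^+Z'(0)\gamma_l^{-1}$. So $R(\eta)^*=P(0)\cN(e^+Z'(0))$, and $R(\eta)=\Theta^{(d)}$ by (\ref{theta}).

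For $p\nmid a$, some power of $1-\xi^a$ is a unit times a power of $p$. Hence $\eps$ lies in $W=\Q\otimes(p^\Z\cO_{K^+}^\times)$. By Dirichlet's unit theorem, the logarithmic embedding is an isomorphism $\R\otimes W\to(\R\bar G)^d$. So $R$ is injective on $\bigwedge^d_{\Q\bar G}W$. It kills $(1-e_S)\eta$, whence $e_S\eta=\eta$.

Finally, put $\lambda_l=\sum_{\gamma\in\Gamma}j(\gamma\log u_l)\gamma^{-1}$ and $z=\sum_{\gamma\in\Gamma}j(\gamma\beta)\gamma$. The determinant in the definition of $\fs$ is $D(\lambda_1,\dots,\lambda_d)$. By (\ref{Z}), (\ref{conj}) and (\ref{theta}), $j(a^-)^*=P(1)\cN(z)$. Multiplying out gives $z\lambda_l=y_l$, and (\ref{y}) follows.
\end{proof}

\subsection{The Congruence}

\begin{lemma}\label{lift}
The norm $U^1(F_p)\to U^1(K_p)$ is onto. Every homomorphism $U_S(K^+)\to\Z$ extends to a homomorphism $U_S(F^+)\to\Z_{(p)}$.
\end{lemma}

\begin{proof}
The inertia group of $F/\Q$ at $p$ is cyclic. If it has a subgroup of order $p$, then $p^2\mid f$ and the fixed field is $\Q(\xi^p)$, which does not contain $K$ by the choice of $f$. So $F/K$ is tame above $p$, and the norm is onto on principal units.

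If $\alpha\in F^+$ and $\alpha^p\in K^+$, then the conjugates of $\alpha$ over $K^+$ are real and have the same $p$th power, so $\alpha\in K^+$. Thus $\Z_{(p)}\otimes(U_S(F^+)/U_S(K^+))$ is free, which gives the second claim.
\end{proof}

We may therefore take $\phi_l:U_S(F^+)\to\Z_{(p)}$ and $u_l=N_{F/K}v_l$ with $v_l\in U^1(F_p)$. By (\ref{conj}),
\begin{equation}\label{sums}
x_l=\sum_a\phi_l(\eps_a)\,w(a),\qquad y_l=\sum_a\Tr_F(\beta_a\log v_l)\,w(a).
\end{equation}
Call these data \emph{matched} if $\mu_{p^{n+1}}\subset K$ and each $\phi_l$ lifts $[\,\cdot\,,v_l]_F$.

\begin{prop}\label{key}
Both $D(x_1,\dots,x_d)$ and $D(y_1,\dots,y_d)$ lie in $\Z_pG$. For matched data,
\[
D(y_1,\dots,y_d)\equiv\kappa(\gamma_1\cdots\gamma_d)\tw D(x_1,\dots,x_d).
\]
\end{prop}

\begin{proof}[Proof under Hypothesis H]
The hypothesis says that every $e_q$, hence every $w(a)$, lies in $\Z_p\Gamma$. So $x_l,y_l\in\Z_p\Gamma$ by Corollary~\ref{cyc}. Suppose the data are matched. Since $\kappa(T_q)=1$ and $\kappa(\sigma_q)\equiv q$, we have $\tw w(a)\equiv a^{-1}w(a)$. Corollary~\ref{cyc} now gives $\tw x_l\equiv y_l$, term by term in (\ref{sums}). It remains to note that $\tw(\gamma_i^{-1})=\kappa(\gamma_i)\gamma_i^{-1}$, so that for any $z_1,\dots,z_d\in\Z_p\Gamma$,
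\begin{equation}\label{twD}
D(\tw z_1,\dots,\tw z_d)\equiv\kappa(\gamma_1\cdots\gamma_d)\tw D(z_1,\dots,z_d).
\end{equation}
Taking $z_l=x_l$ finishes the proof.
\end{proof}

The general case of Proposition~\ref{key} is proved in Section~8.

\begin{proof}[Proof of Theorem~\ref{main}]
By (\ref{x}), (\ref{y}) and the first claim of Proposition~\ref{key}, $\eta$ is $p$-integral and the IC holds. Suppose $\mu_{p^{n+1}}\subset K$. Given $u_l=N_{F/K}v_l$, choose $\phi_l:U_S(F^+)\to\Z$ lifting $[\,\cdot\,,v_l]_F$. By (L3), its restriction to $U_S(K^+)$ lifts $[\,\cdot\,,u_l]_K$. Since $\tw P(0)\equiv P(1)$, for $\theta=u_1\wedge\dots\wedge u_d$ we obtain
\begin{align*}
\fs(\theta)=P(1)D(y_1,\dots,y_d)
&\equiv\kappa(\gamma_1\cdots\gamma_d)\tw\bigl(P(0)D(x_1,\dots,x_d)\bigr)\\
&=\kappa(\tau_1\cdots\tau_d)H(\eta,\theta).
\end{align*}
Such elements $\theta$ generate the exterior power.
\end{proof}

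\section{The Case in Which Hypothesis H Fails}

The elements $x_l$ and $y_l$ may now have denominators. Multiplying by the Euler factors at $B$ clears them, but these factors can be zero divisors modulo $p$. We insert a variable $X$ so that they become invertible power series.

The group $\cG=\Gal(F/\Q)=(\Z/f)^\times$ is the direct product of its inertia groups. In this section $e_q$, $\sigma_q$, $Z$, $w$ and the sums (\ref{sums}) are formed with $\cG$ in place of $\Gamma$, keeping $\Sigma$ and $f$. Equation (\ref{Z}) still holds. Restriction to $\Gamma$ recovers the previous objects, and $D$ and $\cN$ are applied after restriction.

For $J\subset B$, let $\pi_J$ be the endomorphism of $\cG$ that kills the inertia groups at $J$ and fixes the others. Fix elements $t_q\in\Z_p\cG$ for $q\in B$. Given $x\in\Q_p\cG$, define $x^J$, and then $z_J\in\Q_p[\pi_J\cG]$ by descending recursion on $J$, through
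\begin{equation}\label{recur}
x^J=\pi_J\Bigl(x\prod_{q\in B\setminus J}(1-t_qe_q)\Bigr)
=\sum_{J\subset I\subset B}z_I\,\pi_J\Bigl(\prod_{q\in I\setminus J}(1-t_q)\Bigr).
\end{equation}

\begin{lemma}\label{decomp}
The polynomial $x(X)=\sum_Jz_J\prod_{q\in J}\bigl(1-Xt_q(1-e_q)\bigr)$ satisfies $x(1)=x$ and
\[
x(X)\prod_{q\in B}(1-Xt_qe_q)=\sum_Jz_J\prod_{q\in J}(1-Xt_q)=:x^\sharp(X).
\]
\end{lemma}

\begin{proof}
We first show, by descending induction on $J$, that $e_qz_J=0$ for $q\in B\setminus J$. This is equivalent to $\pi_{\{q\}}z_J=0$. Put $J'=J\cup\{q\}$ and apply $\pi_{\{q\}}$ to (\ref{recur}). The middle expression becomes $\pi_{J'}(1-t_q)\,x^{J'}$. So does the sum of the terms with $q\in I$, by (\ref{recur}) for $J'$. The terms with $q\notin I$ and $I\neq J$ vanish by induction. Hence $\pi_{\{q\}}z_J=0$.

The displayed identity follows, because $(1-Xt_q(1-e_q))(1-Xt_qe_q)=1-Xt_q$.

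Now let $\psi$ be a character of $\cG$, and take $J=\{q\in B:\psi(e_q)=1\}$. Then $\psi\circ\pi_J=\psi$, and $\psi(z_I)=0$ unless $I\supset J$. Applying $\psi$ to (\ref{recur}) gives $\psi(x)=\psi(x(1))$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{key} in general]
Apply the construction to $x_l$ with $t_q=\sigma_q$, and to $y_l$ with $t_q=q^{-1}\sigma_q$. For $J\subset B$, let $m$ be the largest divisor of $f$ composed of primes in $J$. Identify $\pi_J\cG$ with $(\Z/(f/m))^\times$, and write $[a]$ for its elements. Comparing Euler products gives
\[
\pi_J\Bigl(Z(s)\prod_{q\in B\setminus J}(1-q^{-s}\sigma_qe_q)\Bigr)=\sum_{a\geq1,\ (a,f/m)=1}[a]\,a^{-s}.
\]
Take the derivative of the even part at $0$ and the value of the odd part at $1$, using (\ref{Z}) on the left and (\ref{classical}) for the modulus $f/m$ on the right. The results are $\Q$-linear relations among the $\log|\eps_a|$ and among the $\beta_a$. As $F^+$ is real, $\log|\cdot|$ is injective on $\Q U_S(F^+)$, so the former relations hold among the $\eps_a$ themselves. Applying $\phi_l$ and $\Tr_F(\,\cdot\,\log v_l)$ gives
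\[
x_l^J=\sum_{[a]}\phi_l(\eps_{am})\,[a],\qquad
y_l^J=\sum_{[a]}m\Tr_F(\beta_{am}\log v_l)\,[a].
\]
By Corollary~\ref{cyc}, these elements are integral, and $\tw x_l^J\equiv y_l^J$ for matched data.

The recursion expressing the $z_J$ in terms of the $x^J$ involves no denominators. Moreover $\tw$ commutes with each $\pi_J$, since $p\notin B$, and it sends $\sigma_q$ to $q^{-1}\sigma_q$. Therefore $x_l^\sharp,y_l^\sharp\in\Z_p\cG[X]$, and $\tw x_l^\sharp\equiv y_l^\sharp$ for matched data.

By Lemma~\ref{decomp} and (\ref{euler}), the following identities hold in $\Q_pG[[X]]$, with $\fq$ running over the primes of $k$ above $B$:
\begin{align*}
D(x_1(X),\dots,x_d(X))&=D(x_1^\sharp,\dots,x_d^\sharp)\prod_\fq\bigl(1-X^{\deg\fq}\sigma_\fq\bigr)^{-1},\\
D(y_1(X),\dots,y_d(X))&=D(y_1^\sharp,\dots,y_d^\sharp)\prod_\fq\bigl(1-X^{\deg\fq}N\fq^{-1}\sigma_\fq\bigr)^{-1}.
\end{align*}
Both right sides lie in $\Z_pG[[X]]$. For matched data, (\ref{twD}) shows that the second is congruent to $\kappa(\gamma_1\cdots\gamma_d)$ times the twist of the first. Both left sides are polynomials, so we may set $X=1$. This proves Proposition~\ref{key}, and with it Theorem~\ref{main} in full.
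\end{proof}

\end{document}
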